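\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\Qbar{\overline{\Q}}
\def\rhobar{\overline{\rho}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\PGL{\mathrm{PGL}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\Ind{\mathrm{Ind}}
\def\Frob{\mathrm{Frob}}
\def\Proj{\mathrm{Proj}}
\def\Sel{\mathrm{Sel}}
\def\ad{\mathrm{ad}^0}
\def\ev{\mathrm{ev}}
\def\eps{\varepsilon}
\def\bb{\mathfrak{b}}
\def\nn{\mathfrak{n}}
\def\mm{\mathfrak{m}}
\def\HH{\mathcal{H}}
\def\CC{\mathcal{C}}
\def\NN{\mathcal{N}}
\def\UU{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypothesis}{Hypothesis (H)}
\numberwithin{equation}{section}

\begin{document}

\title{Infinitesimally Classical Deformations of\\ Nearly Ordinary Galois Representations}
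\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming a strong form of Leopoldt's conjecture, Calegari and Mazur showed that a two-dimensional Artin representation with an infinitesimally classical deformation is of ``base change'', ``CM'' or ``even'' type. They conjectured the same for all nearly ordinary representations. Under their hypothesis, we replace these necessary conditions by exact ones. Outside the even case we determine all infinitesimally classical deformations. For tetrahedral, octahedral and icosahedral representations, including the even ones, we give a sharp numerical criterion. The hypothesis, and the assumption that $p$ splits, may be replaced by the algebraic independence of $p$-adic logarithms, a proof of which has recently been announced. Finally, we show unconditionally that the conjecture is false over every number field that is not totally real, at every completely split prime $p\ge5$.
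\end{abstract}

\section{Introduction}

Let $K$ be a number field, $p$ a prime, and $E=\Qbar_p$. Consider a continuous, irreducible, finitely ramified representation
$$\rho:G_K\longrightarrow \GL(V)\simeq\GL_2(E).$$
We always suppose that $\rho$ is \emph{nearly ordinary} and \emph{distinguished}. This means that for each place $w|p$ of $\Qbar$ we are given a \emph{special line} $L_w\subset V$, with $L_{gw}=\rho(g)L_w$ for $g\in G_K$, and that the decomposition group acts on $L_w$ and $V/L_w$ by different characters. Put $W=\ad\rho$. For $v|p$ let $\bb_v\subset W$ be the stabilizer of the special line, and $\nn_v\subset\bb_v$ the line of nilpotent elements.

By a \emph{deformation} of $\rho$ we mean a nearly ordinary first order deformation with fixed determinant. This is a finitely ramified class $x\in H^1(K,W)$ which at each $v|p$ lies in the subspace $H^1(K_v,\bb_v)$. The action of $\bb_v$ on the special line turns $x$ into a homomorphism $K_v^\times\to E$, given on units by $\sum_{\sigma:K_v\to E}\lambda_\sigma\log_p\circ\,\sigma$. The vector
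$$\omega(x)=(\lambda_\sigma)\in E^{\Hom(K,E)}$$
is the \emph{weight} of $x$. Following Calegari and Mazur \cite{CM}, we call $x$ \emph{infinitesimally classical} if $x\neq0$ and $\omega(x)$ is a multiple, possibly zero, of a rational vector.

A \emph{descent} of $\rho$ to a subfield $K_0\subseteq K$ is a homomorphism $r:G_{K_0}\to\PGL(V)$ extending $\Proj(\rho)$. A real place of $K_0$ is \emph{even} if $r$ kills its complex conjugation, and \emph{odd} otherwise. An \emph{even descent} is one with at least one even place. The special lines \emph{descend} if $L_{gw}=r(g)L_w$ for all $g\in G_{K_0}$.

The main theorem of \cite{CM} (Theorem 1.2) concerns a Galois extension $K/\Q$ in which $p$ splits completely, and assumes the strong Leopoldt conjecture of \cite[\S3.2]{CM}. It says that if $\rho$ has finite image and an infinitesimally classical deformation, then $\rho$ has an odd descent to a totally real field, or has an even descent, or is dihedral of CM type. Conjecture 1.3 of \cite{CM} asserts the same without the finiteness of the image. Our results on Artin representations use the following assumption.

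\begin{hypothesis}
At least one of the following holds.
\begin{enumerate}
\item[(a)] The prime $p$ splits completely in $K$, and the strong Leopoldt conjecture is true.
\item[(b)] The weak $p$-adic Schanuel conjecture is true: $p$-adic logarithms of algebraic numbers that are linearly independent over $\Q$ are algebraically independent.
\end{enumerate}
\end{hypothesis}

A proof of (b) has recently been announced by OpenAI (see the account in \cite{Sh}). Granting it, the next two theorems are unconditional and hold for every $p$. We have not checked that proof, so we keep (H) in the statements.

\begin{theorem}\label{thm:noeven}
Assume {\rm(H)}. Let $K/\Q$ be Galois and totally complex, with maximal totally real subfield $F$. Suppose that $\rho$ has finite image and no even descent. Then $\omega$ is injective, and every infinitesimally classical deformation $x$ is of one of the following kinds.
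\begin{enumerate}
\item {\rm(Base change)} There is a totally odd descent $r$ of $\rho$ to $F$ along which the special lines descend, and $x$ is the restriction of a deformation of $r$.
\item {\rm(CM)} There is a totally odd quadratic character $\eps_F$ of $G_F$ whose restriction to $G_K$ occurs in $W$ and is trivial on $G_{K_v}$ for some $v|p$, and $x$ comes from $H^1(F,\eps_F)$.
\end{enumerate}
Conversely, if such an $r$ or $\eps_F$ exists, then $\rho$ has an infinitesimally classical deformation.
\end{theorem}

Suppose next that $K/\Q$ is Galois and that $\rho$ is \emph{exceptional}, meaning that its projective image is $A_4$, $S_4$ or $A_5$. There is then a smallest subfield $K^+$ to which $\rho$ descends, and the descent is unique. Let $\delta$ be an irreducible representation of $\Delta=\Gal(K/K^+)$. For a real place $v$ of $K^+$, let $\delta_v^\pm$ be the dimensions of the eigenspaces of complex conjugation on $\delta$. Set
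$$\mu(\delta)=\sum_{v\ \mathrm{even}}(\delta_v^--2\delta_v^+)\;-\sum_{v\ \mathrm{odd}}\delta_v^-\;-\;r_2(K^+)\dim\delta .$$

\begin{theorem}\label{thm:exc}
Assume {\rm(H)}. Let $K/\Q$ be Galois and let $\rho$ be an exceptional Artin representation.
\begin{enumerate}
\item If $\mu(\delta)<0$ for every $\delta$, then $\rho$ has no infinitesimally classical deformation.
\item Suppose that the special lines descend to $K^+$. Then a rational vector is the weight of a deformation if and only if its $\delta$-isotypic component vanishes whenever $\mu(\delta)<0$. Moreover,
$$\dim\ker\omega=\sum_\delta\dim\delta\cdot\max(\mu(\delta),0).$$
\end{enumerate}
In particular, if $p$ splits completely in $K$, then $\rho$ has an infinitesimally classical deformation for some choice of special lines if and only if $\mu(\delta)\ge0$ for some $\delta$.
\end{theorem}

Our last result needs no hypothesis. It shows that finiteness of the image cannot simply be dropped.

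\begin{theorem}\label{thm:counter}
Let $K$ be a number field that is not totally real, let $p\ge5$ split completely in $K$, and let $\lambda\in\Q^{\Hom(K,E)}$ be non-zero. There is a finitely ramified, nearly ordinary, distinguished representation $\rho:G_K\to\GL_2(\Z_p)$ such that:
\begin{enumerate}
\item $\rho$ is surjective modulo $p$ and has cyclotomic determinant, so it is odd at all real places;
\item $\rho$ descends to no proper subfield of $K$;
\item $\rho$ has a deformation of weight $\lambda$.
\end{enumerate}
After replacing $\lambda$ by a suitable rational vector, as $p$-adically close to it as we please, the deformation class can also be taken to be unramified at every finite $v\nmid p$. In particular, Conjecture $1.3$ of \cite{CM} is false for every such pair $(K,p)$ with $K/\Q$ Galois.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Theorem~\ref{thm:noeven} contains the main theorem of \cite{CM}, whose conclusion is automatic if $K$ is totally real or $\rho$ has an even descent. It identifies the deformation as well as the representation. It also covers dihedral groups of order divisible by $4$, including the Klein group, which are absent from the case analysis of \cite[\S4]{CM}.
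\item By Theorem~\ref{thm:exc}, an exceptional $\rho$ with an infinitesimally classical deformation satisfies
\begin{equation}\label{eq:ineq}
\#\{\text{even places of }K^+\}\ \ge\ \#\{\text{complex places of }K^+\}.
\end{equation}
When $K^+$ is not totally real, \cite{CM} gives one even place. The inequality \eqref{eq:ineq} is best possible (\S\ref{sec:comp}). For a CM field $K$, the condition that some $\mu(\delta)$ be non-negative says that $K^+$ is totally real, and that either none or at least half of its places are even.
\item Two questions are left open. We have no closed criterion when $\rho$ has an even descent and either $\rho$ is dihedral or we insist on special lines that do not descend. Also, the representations of Theorem~\ref{thm:counter} are not claimed to be geometric, so the conjecture may well be true for geometric $\rho$.
\end{enumerate}

The description of Selmer groups by units, and the idea of comparing the units with ``competitors'', are taken from \cite{CM}. There one competitor is built for each $\rho$ and each weight. Here we let the competitor vary in a family and differentiate, a device familiar from the study of linear spaces of singular matrices. For odd Artin representations of totally real fields, tangent spaces were computed by Bella\"iche and Dimitrov \cite{BD}, Deo \cite{De}, and Betina, Deo and Fit\'e \cite{BDF}, partly under (b). The way in which we use (b) is standard; see \cite{BDF,Da,Ma}.

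Theorem~\ref{thm:counter} rests on Ramakrishna's lifting method \cite{Ra}, and on a variant of the doubling argument of Khare, Larsen and Ramakrishna \cite{KLR} (see also \cite{KR}). In \cite[\S7]{CM} and in the work of Childers \cite{Ch}, Ramakrishna's method produces families whose weights are not parallel. We need to prescribe the weight map to second order, and we do so to any finite order.

Section~\ref{sec:units} reduces the Artin case to linear algebra. Theorems~\ref{thm:exc} and~\ref{thm:noeven} are proved in sections~\ref{sec:exc} and~\ref{sec:noeven}. Section~\ref{sec:lift}, which is independent of these, proves Theorem~\ref{thm:counter}. Section~\ref{sec:comp} contains two examples.

\section{Selmer Groups and Units}\label{sec:units}

\subsection{Notation}

In sections \ref{sec:units}--\ref{sec:noeven} the image of $\rho$ is finite. Let $M/\Q$ be a finite Galois extension containing $K$ and the field cut out by $\Proj(\rho)$. Put $G=\Gal(M/\Q)$ and $H=\Gal(M/K)$, and let $\CC\subset G$ be the class of complex conjugations. Fix $\iota:M\to E$, with decomposition group $D\subset G$, and identify $\sigma=gH$ with the embedding $\iota g|_K$. Set
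$$Y=E[G]\otimes_{E[H]}W=\bigoplus_{\sigma\in G/H}W_\sigma,\qquad W_{gH}=g\otimes W .$$
We write $y_\sigma$ or $\ev_\sigma(y)$ for the components of $y\in Y$. Each $W_\sigma$ carries the trace form, and $\PGL(V)=\SO(W)$.

The embedding $\iota g$ defines a place of $M$, hence a special line and subspaces $\nn\subset\bb\subset W$. The subspaces $\nn_\sigma=g\otimes\nn$ and $\bb_\sigma=g\otimes\bb$ depend only on $\sigma=gH$. Put
$$Y^0=\bigoplus\bb_\sigma,\qquad Y^{00}=\bigoplus\nn_\sigma .$$
Taking eigenvalues on the special lines gives a surjection $\omega:Y^0\to E^{G/H}$ with kernel $Y^{00}$. Let $Z_\lambda=\omega^{-1}(E\lambda)$. Since $\rho$ is distinguished, $Y^0$ and $Y^{00}$ are defined over $\Qbar$, and so is $Z_\lambda$ for rational $\lambda$.

For $u\in(\mathcal O_M\otimes\Z_p)^\times$ put $\Lambda(u)=\sum_{g\in G}\log_p(\iota g^{-1}u)\,g\in E[G]$, and define
$$\HH=\{y\in Y:\ \Lambda(u)y=0\text{ for all }u\in\mathcal O_M^\times\}.$$

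\begin{lemma}\label{lem:cft}
There is an isomorphism $H^1(K,W)=H^1(\Q,Y)\simeq\HH$, functorial in the $G$-module $Y$. It identifies the space of deformations with $\HH\cap Y^0$, and the weight with $\omega$.
\end{lemma}

\begin{proof}
By inflation--restriction and class field theory, $H^1(\Q,Y)$ is the space of continuous $G$-homomorphisms $(\mathcal O_M\otimes\Z_p)^\times\to Y$ that kill $\mathcal O_M^\times$. The map $\Lambda$ identifies the completed local units, tensored with $E$, with $E[G]$. So these homomorphisms are the maps $u\mapsto\Lambda(u)y$ with $y\in\HH$.

Write $y_{gH}=g\otimes y(g)$. The corresponding homomorphism with values in $W$ is $u\mapsto\sum_g\log_p(\iota gu)\,y(g)$. Since $W/\bb_v$ is a non-trivial character of finite order, a class in $H^1(K_v,W/\bb_v)$ vanishes as soon as it vanishes on the inertia group of $M$. The functions $\log_p\circ\,\iota g$ are linearly independent, so the conditions at $p$ say that $y_\sigma\in\bb_\sigma$ for all $\sigma$. The claim about weights follows because restriction of characters corresponds to composition with the local norm.
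\end{proof}

\subsection{Genericity}

Fix $c\in\CC$. For a $G$-module $\pi$, write $\pi^\pm$ for the eigenspaces of $c$. A \emph{competitor} is a subspace $aY^-\subset Y$ with $a\in E[G]^\times$. If $Y=\bigoplus\pi\otimes T_\pi$ is the isotypic decomposition, the competitors are the spaces $\bigoplus S_\pi\otimes T_\pi$, where $S_\pi\subset\pi$ is any subspace of dimension $\dim\pi^-$. In particular the notion does not depend on $c$. The intersection of all competitors is the largest submodule $Y^{\rm odd}$ on which $\CC$ acts by $-1$.

Let $I_G$ be the augmentation ideal. By the unit theorem, $\mathcal O_M^\times\otimes E\simeq I_G(1+c)$, in which an irreducible $\pi$ has multiplicity at most $\dim\pi^+$. Hence, unconditionally,
\begin{equation}\label{eq:lower}
\dim(\HH\cap Y_1)\ge\dim Y_1^-\quad\text{for every $G$-submodule }Y_1\subset Y .
\end{equation}
In particular $Y^{\rm odd}\subset\HH$.

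\begin{proposition}\label{prop:generic}
Assume {\rm(H)}. Let $Z\subset Y$ be a subspace defined over $\Qbar$, and in case {\rm(a)} suppose that $Z$ is $D$-stable. Then $\dim(\HH\cap Z)\le\dim(S\cap Z)$ for every competitor $S$.
\end{proposition}

\begin{proof}
Let $S=aY^-$. Since $Y^G=0$, this is the subspace of $Y$ killed by the left ideal $J=I_G(1+c)a^{-1}$, which is isomorphic to $\mathcal O_M^\times\otimes E$.

In case (a), the assertion is the consequence of the strong Leopoldt conjecture proved in \cite[\S A.4]{CM}. That result applies because $\Lambda$ carries the units at the place $\iota$ to $E[D]$, and so defines a preferred $\Qbar$-structure, and because $Y$ embeds in $E[G]$, the module $W$ being multiplicity free.

In case (b), let $u_1,\dots,u_s$ be a basis of $\mathcal O_M^\times$ modulo torsion. Every $G$-map $\mathcal O_M^\times\otimes E\to E[G]$ has the form $\Lambda_\ell(u)=\sum_g\ell(g^{-1}u)g$ for a linear form $\ell$. The subspace of $Z$ killed by the image of $\Lambda_\ell$ is the kernel of a matrix whose entries are $\Qbar$-linear forms in the $\ell(u_i)$. For $\ell=\log_p\circ\,\iota$ these $s$ numbers are algebraically independent, so the rank of the matrix is as large as possible. Now compare with an $\ell$ for which $\Lambda_\ell$ has image $J$.
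\end{proof}

When $p$ splits completely in $K$, the group $D$ preserves $Y^0$ and $Y^{00}$ and acts trivially on $Y^0/Y^{00}$. It follows that all the spaces $Z$ used below are $D$-stable in case (a).

\section{Exceptional Representations}\label{sec:exc}

Here $H$ is normal in $G$ and $W$ is irreducible. Let $N\subset G$ be the stabilizer of the isomorphism class of $W$. For $\gamma\in N$, an automorphism of $W$ intertwining $h$ with $\gamma h\gamma^{-1}$ for all $h\in H$ is unique up to a scalar, and it is a similitude of the trace form. As $\dim W$ is odd, exactly one such automorphism $r(\gamma)$ lies in $\SO(W)$. So $r$ is a descent to $K^+=M^N$, and every descent is a restriction of it. Put $m=[K^+:\Q]$.

The group $\Delta=N/H$ acts on $Y$ on the right, commuting with $G$, by
\begin{equation}\label{eq:right}
(g\otimes w)\cdot\gamma=g\gamma\otimes r(\gamma)^{-1}w .
\end{equation}
The special lines descend to $K^+$ exactly when $\Delta$ permutes the $\bb_\sigma$. By Clifford theory
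$$Y=\bigoplus_\delta\pi_\delta\otimes\delta^\vee,\qquad\pi_\delta=\Ind_N^G(W\otimes\delta),$$
where the $\pi_\delta$ are irreducible and distinct. Put $n_\delta=m\dim\delta$, so that $\dim\pi_\delta=3n_\delta$. Complex conjugation acts on $W$ trivially at an even place, and with eigenvalues $1,-1,-1$ at an odd place. Therefore
\begin{equation}\label{eq:minus}
\dim\pi_\delta^-=3r_2(K^+)\dim\delta+\sum_{v\ \rm even}3\delta_v^-+\sum_{v\ \rm odd}(2\delta_v^++\delta_v^-)=2n_\delta+\mu(\delta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
Suppose first that $\Delta$ permutes the $\bb_\sigma$. Then $Y^{00}$ and $Y^0$ are free $E[\Delta]$-modules of ranks $m$ and $2m$. So they correspond to subspaces $\pi_\delta^{00}\subset\pi_\delta^0\subset\pi_\delta$ of dimensions $n_\delta$ and $2n_\delta$. Choose a $\Qbar$-rational basis $(f_j)$ of each $\delta^\vee$. For rational $\lambda$ we have
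$$Z_\lambda\subset\bigoplus_{\delta,j}Z_{\delta,j}\otimes f_j,\qquad \pi_\delta^{00}\subset Z_{\delta,j}\subset\pi^0_\delta,\qquad\dim Z_{\delta,j}\le n_\delta+1,$$
with $Z_{\delta,j}$ defined over $\Qbar$. By \eqref{eq:minus}, a general subspace $S_\delta\subset\pi_\delta$ of dimension $\dim\pi_\delta^-$ satisfies
\begin{equation}\label{eq:general}
\dim(S_\delta\cap\pi_\delta^{00})=\max(\mu(\delta),0),\qquad S_\delta\cap Z_{\delta,j}=0\ \text{ if }\mu(\delta)<0 .
\end{equation}

Write $\HH=\bigoplus\HH_\delta\otimes\delta^\vee$. If $\mu(\delta)<0$, Proposition~\ref{prop:generic} gives $\HH_\delta\cap Z_{\delta,j}=0$. Thus a deformation with weight in $E\lambda$ has no $\delta$-component. If $\mu(\delta)\ge0$, the proposition gives $\dim(\HH_\delta\cap\pi_\delta^{00})\le\mu(\delta)$, while \eqref{eq:lower} gives $\dim(\HH_\delta\cap\pi^0_\delta)\ge n_\delta+\mu(\delta)$. Hence $\HH_\delta\cap\pi_\delta^0$ maps onto $\pi_\delta^0/\pi_\delta^{00}$, with kernel of dimension $\mu(\delta)$. As $\mu(\delta)=\mu(\delta^\vee)$, this proves (2).

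For (1) the special lines are arbitrary, and we degenerate to the previous case. Use \eqref{eq:right} to identify all the $W_\sigma$ above a given $\tau\in G/N$ with a single $H$-module $W_\tau$. The $W_\tau$ are irreducible and distinct, so $E[H]^\times$ maps onto $\prod_\tau\GL(W_\tau)$. This product therefore permutes the competitors. For each $\tau$ choose a non-trivial cocharacter of $\SO(W_\tau)$ whose repelling fixed point, on the projective line of Borel subalgebras, is none of the $\bb_\sigma$. Let $\theta$ be the product of these cocharacters.

As $s\to0$, the system $(\theta(s)\bb_\sigma)$ tends to a system $(\bb'_\sigma)$ permuted by $\Delta$. The space $\theta(s)Z_\lambda$ is the space $Z_\lambda$ attached to $(\theta(s)\bb_\sigma)$. So it tends, in the Grassmannian, to the space $Z'_\lambda$ attached to $(\bb_\sigma')$. If every $\mu(\delta)$ is negative, \eqref{eq:general} gives a competitor $S$ with $S\cap Z'_\lambda=0$. This is an open condition, so $\theta(s)^{-1}S\cap Z_\lambda=0$ for some $s\ne0$. Proposition~\ref{prop:generic} now gives $\HH\cap Z_\lambda=0$.

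Finally, if $p$ splits completely in $K$, then $K$ and $K^+$ have the same decomposition groups above $p$. So we can choose special lines that descend. The number $\mu(\delta)$ is unchanged by Galois conjugation of $\delta$, so the space of weights described in (2) is defined over $\Q$. The last assertion follows.
\end{proof}

\section{Representations with No Even Descent}\label{sec:noeven}

We keep the hypotheses of Theorem~\ref{thm:noeven}. Thus $H$ is normal, no $c\in\CC$ fixes a point of $G/H$, and $G_0=\langle H,\CC\rangle$ is the normal subgroup $\Gal(M/F)$. By a \emph{fibre} we mean a fibre of $G/H\to G/G_0$. If conjugation by $c$ fixed the homomorphism $\Proj(\rho)$, we could extend it to $\langle H,c\rangle$ by $c\mapsto1$ and obtain an even descent. Hence
\begin{equation}\label{eq:noeven}
\text{for all $c\in\CC$ and all $\sigma$, there is $h\in H$ such that $h$ and $chc$ differ on $W_\sigma$.}
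\end{equation}
There are three possibilities for the $H$-module $W$, and in each the decomposition is orthogonal:
\begin{enumerate}
\item[(I)] $W$ is irreducible;
\item[(II)] $W=\eps\oplus X$, with $X$ irreducible of dimension two and $\eps=\det X$;
\item[(III)] $W$ is the sum of three distinct quadratic characters with product $1$.
\end{enumerate}
In case (III), \eqref{eq:noeven} says that each $c$ fixes at most one of the three characters of $W_\sigma$.

The group $D_0=D\cap H$ preserves $\bb_\sigma$ and acts on $\nn_\sigma$ by a non-trivial character. So $W_\sigma^{D_0}$ is a line, spanned by a vector $h_\sigma\in\bb_\sigma$ of weight $1$. Let $e_\sigma$ span $\nn_\sigma$. It is isotropic and orthogonal to $h_\sigma$. Put $h_\lambda=\sum\lambda_\sigma h_\sigma$, so that $Z_\lambda=Eh_\lambda+Y^{00}$.

\subsection{Deformations of weight zero}

The connected group $T=E[H]^\times$ preserves each $W_\sigma$. Write $t^c=ctc$. When $c$ and $\sigma$ are understood, we put $e=e_\sigma$ and $e'=ce_{c\sigma}$. These are isotropic vectors of $W_\sigma$.

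\begin{lemma}\label{lem:indep}
For general $t\in T$, the vectors $te$ and $t^ce'$ are linearly independent for all $c$ and $\sigma$. In case {\rm(II)}, so are their projections to $X_\sigma$.
\end{lemma}

\begin{proof}
In cases (I) and (II) let $U$ be $W_\sigma$ and $X_\sigma$ respectively. The projections $u,u'$ of $e,e'$ to $U$ are non-zero. If $U$ is not isomorphic to its twist by $c$, then $t$ and $t^c$ act on $U$ as an arbitrary pair of automorphisms, and we are done. Otherwise $t^c=\kappa t\kappa^{-1}$ on $U$, where $\kappa$ is not scalar by \eqref{eq:noeven}. The pair $(tu,t\kappa^{-1}u')$ is either a general pair of vectors, or consists of a general vector and a non-zero multiple of it. In both cases $tu$ and $\kappa t\kappa^{-1}u'$ are independent.

In case (III), $h_\sigma$ is an $H$-eigenvector, and $e$ has non-zero components in exactly the other two eigenlines, with characters $\eta_2,\eta_3$. If $te$ and $t^ce'$ were always proportional, then $\eta_2(t)/\eta_3(t)=\eta_2^c(t)/\eta_3^c(t)$ on $T$. Distinct characters of $H$ give multiplicatively independent characters of $T$. So $c$ would fix both $\eta_2$ and $\eta_3$, which is impossible.
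\end{proof}

For $y\in tY^{00}$ we have
\begin{equation}\label{eq:pair}
(y+cy)_\sigma=y_\sigma+cy_{c\sigma},\qquad y_\sigma\in E\,te,\quad cy_{c\sigma}\in E\,t^ce' .
\end{equation}
So for general $t$ the competitor $t^{-1}Y^{c=-1}$ meets $Y^{00}$ trivially. By Proposition~\ref{prop:generic}, $\HH\cap Y^{00}=0$. In other words, \emph{a deformation is determined by its weight}.

\subsection{Varying the competitor}

Let $\UU$ be the set of competitors that meet $Y^{00}$ trivially, and put
$$Y^\flat=\bigcap_{S\in\UU}(S+Y^{00}).$$

\begin{lemma}\label{lem:diff}
Let $v\in Y^\flat$ and $S\in\UU$, and write $v=y+n$ with $y\in S$ and $n\in Y^{00}$. Then $E[G]y\subset S+Y^{00}$.
\end{lemma}

\begin{proof}
Let $b\in E[G]$. For all but finitely many $s\in E$, the space $(1+sb)S$ lies in $\UU$. So $v=(1+sb)y(s)+n(s)$ for unique $y(s)\in S$ and $n(s)\in Y^{00}$. By Cramer's rule these are rational functions of $s$, regular at $0$. Differentiating gives $by=-y'(0)-n'(0)$.
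\end{proof}

Now let $x$ be an infinitesimally classical deformation. Its weight $\lambda$ is non-zero, and after scaling it is rational. By Proposition~\ref{prop:generic} every competitor meets $Z_\lambda$ non-trivially, so $h_\lambda\in Y^\flat$. Apply the lemma to $v=h_\lambda$. The average of $y=h_\lambda-n$ over $D_0$ is $h_\lambda$, whatever $S$ may be. We conclude that
$$Y':=E[G]\,h_\lambda\ \subset\ Y^\flat .$$
In particular $Y'=tY'\subset Y^{c=-1}+tY^{00}$ for every $c$ and general $t$. By \eqref{eq:pair},
\begin{equation}\label{eq:plane}
\Pi:=\{(v+cv)_\sigma:v\in Y'\}\ \subset\ E\,te+E\,t^ce'\qquad\text{for general }t\in T.
\end{equation}
The left side does not depend on $t$, and this will force a descent.

\subsection{Descending the representation}

Say that $\sigma$ is \emph{of CM type} if $h_\sigma$ is an $H$-eigenvector whose character is fixed by every $c\in\CC$. Put $W'_\sigma=\ev_\sigma(Y')$.

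\begin{lemma}\label{lem:kappa}
Suppose that $\sigma$ is not of CM type and that $h_\sigma\in W'_\sigma$. Then $\dim W'_\sigma\ge2$. Moreover, there is a subset $\CC_\sigma\subset\CC$, generating the same group as $\CC$ and depending only on the isomorphism class of the $H$-module $W_\sigma$, with the following property. For each $c\in\CC_\sigma$ there is $\kappa\in\SO(W_\sigma)$ with
$$(cv)_\sigma=\kappa v_\sigma\quad(v\in Y'),\qquad\kappa e'\in Ee .$$
\end{lemma}

\begin{proof}
\emph{Case} (I). Take $\CC_\sigma=\CC$. The maps $\ev_\sigma$ and $\ev_\sigma\circ c$ present $W_\sigma$ and its twist by $c$ as irreducible quotients of the $H$-module $Y'$. If their kernels differed, they would be jointly surjective. Then $\Pi=W_\sigma$, contrary to \eqref{eq:plane}. So $\ev_\sigma\circ c=\kappa\circ\ev_\sigma$, where $\kappa^2=1$ and $t^c=\kappa t\kappa$ on $W_\sigma$. By \eqref{eq:noeven}, $\kappa$ is not scalar, and so $\Pi=W_\sigma^{\kappa=1}\ne0$.

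If $e$ and $\kappa e'$ were independent, the planes in \eqref{eq:plane} would be general and would have zero intersection. So $\kappa e'\in Ee$, and these planes are $Eu+E\kappa u$ with $u$ general. Such a plane meets $W_\sigma^{\kappa=1}$ in a line. Thus $\kappa$ has eigenvalues $1,-1,-1$. It normalizes the image of $H$, so it is a similitude. Its multiplier has trivial square and trivial cube, and hence $\kappa\in\SO(W_\sigma)$.

\emph{Case} (II). Take $\CC_\sigma=\CC$. We have $Y'=Y'_\eps\oplus Y'_X$, with summands in $\Ind\,\eps$ and $\Ind\,X$. By Lemma~\ref{lem:indep}, $\Pi\cap\eps_\sigma=0$. Hence $(cv)_\sigma=-v_\sigma$ for $v\in Y'_\eps$. If $h_\sigma$ lay in $\eps_\sigma$, this relation would show that every $c$ fixes the character $\eps_\sigma$, and $\sigma$ would be of CM type. So $h_\sigma\in X_\sigma$. It follows that $X_\sigma\subset W'_\sigma$, and that $e=y+z$ with $y\in X_\sigma$ and $z\in\eps_\sigma$ both non-isotropic. Write $e'=y'+\beta z$ with $y'\in X_\sigma$.

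Since $te\notin X_\sigma$, the space $\Pi$ does not contain $X_\sigma$. As in case (I), we get $\ev_\sigma\circ c=\kappa\circ\ev_\sigma$ on $Y'_X$, where $\kappa$ is a non-scalar involution and a similitude of $X_\sigma$. Here $t^c=\kappa t\kappa$ on $X_\sigma$, and $t^c=t$ on $\eps_\sigma=\det X_\sigma$. The plane in \eqref{eq:plane} meets $X_\sigma$ in the line spanned by $\kappa t\kappa y'-\beta ty$, and this line must be $X_\sigma^{\kappa=1}$. That is,
$$(1-\kappa)\,t\,(\kappa y'+\beta y)=0$$
for general $t$, whence $\kappa y'=-\beta y$ and $\beta\neq0$. Because $e$ and $e'$ are isotropic, $y'$ and $\beta y$ have the same non-zero norm. So $\kappa$ is an isometry, hence a reflection. Extend it by $-1$ on $\eps_\sigma$. Then $\kappa\in\SO(W_\sigma)$ and $\kappa e'=-\beta e$.

\emph{Case} (III). Let $w_1\in Eh_\sigma$, $w_2$, $w_3$ be an orthonormal basis of eigenvectors, with characters $\eta_1,\eta_2,\eta_3$. Let $\CC_\sigma$ be the set of $c$ that move $\eta_1$. It is non-empty; let $c$ belong to it. Choose an $\eta_1$-eigenvector $v\in Y'$ with $v_\sigma=w_1$. Then $(v+cv)_\sigma$ has first coordinate $1$, so $e'\notin Ew_2+Ew_3$ by \eqref{eq:plane}. Now $e'$ is orthogonal to the eigenvector $ch_{c\sigma}$. After scaling, and perhaps exchanging $w_2$ and $w_3$, we have
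$$e=w_2+\alpha w_3,\qquad e'=w_1+\beta w_3,\qquad\alpha^2=\beta^2=-1 .$$
By \eqref{eq:plane}, every $\sum\xi_iw_i\in\Pi$ satisfies
$$\xi_3=\alpha\,\frac{\eta_3(t)}{\eta_2(t)}\,\xi_2+\beta\,\frac{\eta_3^c(t)}{\eta_1^c(t)}\,\xi_1\qquad(t\in T).$$
Some element of $\Pi$ has $\xi_1\ne0$. By linear independence of characters of $T$, we get $\eta_3^c=\eta_3$ and $\eta_1^c=\eta_2$. It then follows that $\xi_3=0$ and $\xi_2=\nu\xi_1$ on $\Pi$, where $\nu=-\beta/\alpha=\pm1$. Define $\kappa\in\SO(W_\sigma)$ by
$$\kappa w_1=\nu w_2,\qquad\kappa w_2=\nu w_1,\qquad\kappa w_3=-w_3 .$$
The equations for $\Pi$, applied to each $H$-eigenvector $v\in Y'$, give $(cv)_\sigma=\kappa v_\sigma$. In particular $w_2\in W'_\sigma$. Also $\kappa e'=\nu e$.

Finally, if $c'\in\CC$ fixes $\eta_1$, then $cc'c$ fixes $\eta_2$, and so it moves $\eta_1$. Thus $c'\in\langle\CC_\sigma\rangle$.
\end{proof}

\begin{proposition}\label{prop:descent}
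Suppose that $\lambda_\sigma\ne0$ for some $\sigma$ not of CM type. Then $\rho$ has a totally odd descent $r$ to $F$ along which the special lines descend, and $\lambda$ is constant on fibres.
\end{proposition}

We construct $r$ now and finish the proof in the next subsection. Apply Lemma~\ref{lem:kappa} to the given $\sigma$. The kernel of $Y'\to W'_\sigma$ is stable under $H$ and $\CC_\sigma$, so $G_0$ acts on $W'_\sigma$. The subspace $W'_\sigma$ is non-degenerate of dimension at least two, so an element of $\SO(W_\sigma)$ is determined by its restriction to it. We therefore obtain a homomorphism $r_\sigma:G_0\to\SO(W_\sigma)$ that extends the action of $H$ and makes $\ev_\sigma|_{Y'}$ equivariant.

Transporting by $G$, we get such an $r_\sigma$ for every $\sigma$. The one attached to the trivial coset is a descent $r$ to $F$, and it is totally odd by \eqref{eq:noeven}. Let $\Delta_0=G_0/H$ act on $Y$ by \eqref{eq:right}. The equivariance of $\ev_\sigma$ says that $Y'\subset Y^{\Delta_0}$. In particular $h_\lambda$ is $\Delta_0$-invariant. So it only remains to show that $\Delta_0$ permutes the lines $\nn_\sigma$.

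\subsection{Descending the special lines}

The $H$-modules $W_\sigma$ in one fibre are now isomorphic. So being of CM type, and the set $\CC_\sigma$, depend only on the fibre.

\medskip\noindent\emph{Fibres not of CM type.} If $W'_\sigma\ne W_\sigma$, the orthogonal complement of $W'_\sigma$ is a $G_0$-stable line. It cannot contain $h_\sigma$ unless $\sigma$ is of CM type. Since $h_\sigma$ spans $W_\sigma^{D_0}$, it then lies in $W'_\sigma$. So Lemma~\ref{lem:kappa} applies to every $\sigma$ not of CM type, and necessarily $\kappa=r_\sigma(c)$. The map $r_\sigma(c)\circ c:W_{c\sigma}\to W_\sigma$ is the one given by the action of $\Delta_0$, and for $c\in\CC_\sigma$ it carries $\nn_{c\sigma}$ to $\nn_\sigma$. The group generated by $\CC_\sigma$ is transitive on the fibre. Hence $\Delta_0$ permutes the lines $\nn_\sigma$ in these fibres. We scale the corresponding $e_\sigma$ so that it permutes them too.

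\medskip\noindent\emph{Fibres of CM type.} Suppose that there is one. Then $W=\eps\oplus X$ as a $G_0$-module, where $\eps$ is a line, and $\sigma$ is of CM type exactly when $h_\sigma\in\eps_\sigma$. By \eqref{eq:noeven}, each $c$ acts on $X$ by a reflection and on $\eps$ by $-1$. In case (III) it exchanges the two characters of $H$ in $X$. So $X$ is irreducible under $G_0$, and $Y_\eps=\Ind_H^G\eps$ and $Y_X=\Ind_H^GX$ have no common $H$-constituent. The competitors are therefore the sums $S_\eps\oplus S_X$ of independently chosen competitors in $Y_\eps$ and $Y_X$. The intersection of all the $S_\eps$ is $Y_\eps^{\rm odd}=Y_\eps^{\Delta_0}$. Write $e_\sigma=y_\sigma+z_\sigma$ with $y_\sigma\in X_\sigma$ and $z_\sigma\in\eps_\sigma$. Then $y_\sigma\neq0$, and $z_\sigma=0$ exactly when $\sigma$ is of CM type.

Choose an idempotent $f\in E[H]$ such that each $fX_\sigma$ is a line not containing $y_\sigma$. In case (II), a general idempotent of rank one on each $X_\sigma$ will do. In case (III), the pairs $\{\eta,\eta^c\}$ occurring in the various $X_\sigma$ are equal or disjoint. We let $f$ select one character from each pair, taking the one trivial on $D_0$ if there is one.

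On each irreducible $\pi\subset Y_X$, the element $f$ has rank $\frac12\dim\pi$ and $c$ has trace zero. In case (II) this holds because $\pi|_{G_0}$ is a sum of modules $X_\sigma\otimes\delta$, with $\delta$ a representation of $\Delta_0$. In case (III) it holds because $c$ exchanges $f\pi$ and $(1-f)\pi$. So $S_X=fY_X$ is a competitor in $Y_X$. Let
$$P(u)=\sum_\sigma\tau_\sigma(u)\,y_\sigma$$
be the projection of $u\in Y_X$ to $\bigoplus Ey_\sigma$ along $S_X$. For every $S_\eps$, the competitor $S=S_\eps\oplus S_X$ lies in $\UU$. An element $u\in Y_X$ lies in $S+Y^{00}$ if and only if $\sum\tau_\sigma(u)z_\sigma\in S_\eps$.

Let $v\in Y'\cap Y_X$. In Lemma~\ref{lem:diff}, the $Y_X$-component of $y$ is $v-P(v)$. Also $E[G]v\subset Y^\flat$. So $Y''=E[G]P(v)$ lies in $S+Y^{00}$ for every choice of $S_\eps$. Hence $\sum\tau_\sigma(u)z_\sigma$ is $\Delta_0$-invariant for all $u\in Y''$. As $S_X$ is $\Delta_0$-stable, this gives
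$$\tau_\sigma(u\gamma-u)=0\qquad(u\in Y'',\ \gamma\in\Delta_0,\ \sigma\text{ not of CM type}).$$
The span of the vectors $u\gamma-u$ is stable under $G$ and $\Delta_0$. So for $\sigma$ not of CM type its projection to $X_\sigma$ is an $r_\sigma(G_0)$-stable subspace of the line $fX_\sigma$, and is therefore zero. Since $G$ is transitive on $G/H$, the span is zero. Thus $P(v)$ is $\Delta_0$-invariant.

Finally let $\sigma$ be of CM type. As $X_\sigma\subset W'_\sigma$, we can choose $v$ with $v_\sigma=y_\sigma=e_\sigma$. Then $e_\sigma\gamma=P(v)_{\sigma\gamma}\in\nn_{\sigma\gamma}$ for all $\gamma\in\Delta_0$. This proves Proposition~\ref{prop:descent}.\qed

\subsection{Proof of Theorem~\ref{thm:noeven}}

Suppose that $r$ is any totally odd descent to $F$ along which the special lines descend, and put $m=[F:\Q]$. The module $Y^{\Delta_0}=\Ind_{G_0}^GW$ has dimension $3m$. It meets $Y^0$ in dimension $2m$, and it meets $\HH$ in dimension at least $2m$, by \eqref{eq:lower}. So the deformations coming from $F$ form a space of dimension at least $m$. As $\omega$ is injective, they realize every weight that is constant on fibres. This proves the converse in the base change case. With Proposition~\ref{prop:descent}, it also shows that $x$ is a base change, unless $\lambda$ is supported on embeddings of CM type.

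Suppose then that $\lambda$ is so supported. Let $\sigma$ be of CM type and $c\in\CC$. The vector $ch_\sigma$ has the same $H$-character as $h_\sigma$, so it is fixed by $D_0$ and spans $Eh_{c\sigma}$. Hence $c\sigma$ is of CM type, and $e,e'$ lie in the $H$-stable plane $h_\sigma^\perp$. By \eqref{eq:plane},
$$(h_\lambda+ch_\lambda)_\sigma\in Eh_\sigma\cap h_\sigma^\perp=0 .$$
So $ch_\lambda=-h_\lambda$ for all $c$. Therefore $Y'\subset Y^{\rm odd}\subset\HH$, and $x=h_\lambda$ because the two have the same weight.

The $H$-module $Y'$ is a sum of characters fixed by $\CC$, and $W$ contains at most one such character $\eps$. So the projection of $Y'$ to $W$ is $\eps$. Since $\CC$ acts on $Y'$ by $-1$, this quotient is a character $\eps_F$ of $G_0$, quadratic and totally odd, and $Y'\subset\Ind_{G_0}^G\eps_F$. If $\lambda_\sigma\ne0$, then $\eps_\sigma=Eh_\sigma$ is fixed by $D_0$. Thus $x$ is of the second kind.

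Conversely, given $\eps_F$ as in the theorem, we have $\eps_\sigma=Eh_\sigma$ for all $\sigma$ in some fibre. The module $\Ind_{G_0}^G\eps_F\subset\HH$ contains a non-zero vector supported on that fibre. Its components there all have the same norm, so it is a multiple of a vector $\sum\pm h_\sigma$. This is an infinitesimally classical deformation.\qed

\section{Ordinary Families with Prescribed Weights}\label{sec:lift}

We turn to Theorem~\ref{thm:counter}, and no longer use the notation of sections \ref{sec:units}--\ref{sec:noeven}. Put $k=\F_p$, $n=[K:\Q]$ and $d=r_1+r_2$, and let $\chi$ be the cyclotomic character. We speak of \emph{lifts} of a residual representation, keeping the word deformation for its earlier use.

\subsection{The residual representation}

Fix a prime $\ell\ge5$, different from $p$ and completely split in $K$, and a prime $\mathfrak l|\ell$. The curve
$$C_a:\ y^2+xy=x^3+a$$
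has $c_4=1$ and discriminant $-a(1+432a)$, so it is semistable for non-zero $a\in\mathcal O_K$. Take $a$ of valuation $1$ at $\mathfrak l$ and at all $v|p$, and such that $C_a$ has good reduction at the other primes above $\ell$. These are congruence conditions. The $j$-invariant has degree two in $a$, so the geometric monodromy group of $C_a[p]$ is $\SL_2(k)$. By Hilbert irreducibility we may therefore suppose that $\rhobar=C_a[p]$ has image $\GL_2(k)$.

From now on $W=\ad\rhobar$ and $W^*=W(1)$. These modules are absolutely irreducible and not isomorphic, and
\begin{equation}\label{eq:h1}
H^1(\GL_2(k),W)=H^1(\GL_2(k),W^*)=0 .
\end{equation}
Indeed, the centre acts on $W^*$ by a non-trivial character. For $W$, the first cohomology of the upper unipotent subgroup is a line on which $\mathrm{diag}(2,1)$ acts by $1/4\ne1$.

Let $S$ consist of the places above $p$ and $\infty$ and those where $\rhobar$ ramifies. An \emph{auxiliary prime} is a prime $q\notin S$, not dividing $\ell$, together with a choice of Frobenius element such that $\rhobar(\Frob_q)=\mathrm{diag}(2,1)$. We consider lifts of determinant $\chi$, subject to the following standard local conditions \cite{Ra,Ta}. Each is formally smooth, and we denote its tangent space by $\NN_v\subset H^1(K_v,W)$.

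\begin{itemize}
\item At $v|p$ the lift is nearly ordinary. Here $\bb_v$ is an extension of $k$ by $k(1)$, whose class is a non-zero multiple of that of the Tate parameter, a uniformizer. So $H^0(K_v,W)=0$ and $H^2(K_v,\bb_v)=0$, and $\NN_v=H^1(K_v,\bb_v)$ has dimension two. Its image in $\Hom(\Q_p^\times,k)$ consists of the characters killing the Tate parameter. Hence evaluation at $1+p$ is a \emph{surjection} $\omega_v:\NN_v\to k$.
\item At the other finite $v\in S$, inertia acts through a conjugate of the upper unipotent group. Here $\dim\NN_v=\dim H^0(K_v,W)$.
\item At an auxiliary prime $q$, the lift is conjugate to $\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$. Here $H^1(K_q,W)=H^1_{\rm ur}(K_q,W)\oplus\NN_q$, and both summands are lines.
\end{itemize}

Let $f_q:H^1(K_q,W)\to k$ be the linear form with kernel $\NN_q$ that sends an unramified class $x$ to the upper left entry of $x(\Frob_q)$. Let $f_q^*:H^1_{\rm ur}(K_q,W^*)\to k$ be the isomorphism given in the same way by the lower left entry. Local duality pairs $H^1_{\rm ur}(K_q,W^*)$ perfectly with $\NN_q$.

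Let $Q$ be a finite set of auxiliary primes. A lift is \emph{of type $Q$} if it is unramified outside $S\cup Q$ and satisfies the above conditions. Let $R_Q$ be the universal ring, and $\Sel_Q$, $\Sel_Q^*$ the Selmer and dual Selmer groups. The Greenberg--Wiles formula gives
\begin{equation}\label{eq:wiles}
\dim\Sel_Q-\dim\Sel_Q^*=2n-r_1-3r_2=d .
\end{equation}
If $\Sel_Q^*=0$, then lifts of type $Q$ are unobstructed (\cite{Ra}, \cite[\S1]{Ta}), and so $R_Q\simeq\Z_p[[T_1,\dots,T_d]]$.

\subsection{Auxiliary primes}

Let $\rho_A$ be a lift of type $Q$ to a finite local $k$-algebra $A$, and let $L$ be the field it cuts out. Call an auxiliary prime $q\notin Q$ \emph{good} if $\rho_A(\Frob_q)$ is conjugate to $\mathrm{diag}(2,1)$. In that case $\rho_A$ is also of type $Q\cup\{q\}$.

\begin{lemma}\label{lem:cheb}
Let $U\subset H^1(K,W)$ and $U^*\subset H^1(K,W^*)$ be finite subspaces, and suppose that $U$ injects into $H^1(L,W)$. Then there are infinitely many good primes $q$ for which $f_q|_U$ and $f_q^*|_{U^*}$ are any prescribed linear forms.
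\end{lemma}

\begin{proof}
The group $\Gal(L/K(\rhobar))$ has a $G_K$-stable filtration whose graded pieces are sums of copies of $W$. With \eqref{eq:h1}, this shows that $U^*$ injects into $H^1(L,W^*)$. Since $W$ and $W^*$ are absolutely irreducible and distinct, the evaluation map
$$G_L\longrightarrow\Hom(U,W)\oplus\Hom(U^*,W^*)$$
is surjective. Choose $g\in G_K$ with $\rhobar(g)=\mathrm{diag}(2,1)$. Replacing $g$ by $g^{p^i}$ for large $i$, we may assume that $\rho_A(g)$ has order prime to $p$, and so is conjugate to $\mathrm{diag}(2,1)$. For a cocycle $x$ and $\gamma\in G_L$ we have $x(\gamma g)=x(\gamma)+x(g)$. Choose $\gamma$ to give the required values, and apply the Chebotarev theorem to $\gamma g$.
\end{proof}

The next lemma is a form of the doubling argument of \cite{KLR}. The difficulty is that one cannot control the value of $f_q$ on a class ramified at $q$. We deal with it by preparing one prime in advance for each possible value.

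\begin{lemma}\label{lem:double}
Let $\Sigma=S\cup Q$, and let $z_v\in H^1(K_v,W)$ be given for $v\in\Sigma$. There are good primes $q,q'$ and a class $x\in H^1(G_{K,\Sigma\cup\{q,q'\}},W)$ such that
$$x|_v=z_v\ \ (v\in\Sigma),\qquad 0\ne x|_q\in\NN_q,\qquad x|_{q'}\in\NN_{q'} .$$
\end{lemma}

\begin{proof}
A family $z$ of local classes on a finite set $\Sigma'\supset\Sigma$ defines a linear form $\phi_z(\xi)=\sum_v\langle z_v,\xi\rangle$ on $H^1(G_{K,\Sigma'},W^*)$. For an auxiliary prime $q\notin\Sigma'$, Poitou--Tate duality gives an exact sequence
$$H^1(G_{K,\Sigma'\cup\{q\}},W)\longrightarrow\bigoplus_{v\in\Sigma'}H^1(K_v,W)\ \oplus\ \frac{H^1(K_q,W)}{H^1_{\rm ur}(K_q,W)}\longrightarrow H^1(G_{K,\Sigma'},W^*)^\vee .$$
Some non-zero element of $\NN_q$ maps to $-f_q^*$. So if $f_q^*=\phi_z$, there is a global class which restricts to $z$, is ramified at $q$, and is unramified outside $\Sigma'\cup\{q\}$.

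Use Lemma~\ref{lem:cheb}, with $U=0$, to do this $p$ times with $\Sigma'=\Sigma$ and the given $z$. We obtain distinct good primes $q_\beta$ and classes $x_\beta$, indexed by $\beta\in k$. Put $a_\beta=f_{q_\beta}(x_\beta)$. The $x_\beta$ are independent in $H^1(L,W)$, because $x_\beta$ is ramified at $q_\beta$, while $L$ and the other classes are not.

Now take $\Sigma'=\Sigma\cup\{q_\beta\}_{\beta\in k}$. Let $z'$ be zero on $\Sigma$, and at each $q_\beta$ the unramified class on which $f_{q_\beta}$ is $1$. By Lemma~\ref{lem:cheb} there is a good prime $q'\notin\Sigma'$ with
$$f_{q'}^*=\phi_{z'},\qquad f_{q'}(x_\beta)=\beta a_\beta\quad(\beta\in k).$$
Let $x'$ be a resulting class, and put $b=f_{q'}(x')$. The class $x=x_b-a_bx'$ restricts to $z$ on $\Sigma$. It is ramified at $q=q_b$ and at no other $q_\beta$. Finally $f_q(x)=a_b-a_b=0$ and $f_{q'}(x)=ba_b-a_bb=0$.
\end{proof}

Let $\mm$ be the maximal ideal of $k[[T_1,\dots,T_d]]$, and put $A_j=k[[T_1,\dots,T_d]]/\mm^j$.

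\begin{lemma}\label{lem:kill}
Suppose that $A=A_j$ with $j\ge2$, and that $R_Q\to A$ is surjective. After adding good primes to $Q$, we have $\Sel_Q^*=0$.
\end{lemma}

\begin{proof}
Let $\Gamma_i$ be the kernel of $\SL_2(A_j)\to\SL_2(A_i)$, and view $\Gal(L/K(\rhobar))$ as a subgroup of $\Gamma_1$. The $d$ classes defined by $\rho_A$ modulo $\mm^2$ are independent. So by \eqref{eq:h1} this subgroup maps onto $\Gamma_1/\Gamma_2=W^d$. Since $[W,W]=W$, we have $[\Gamma_1,\Gamma_1]=\Gamma_2$, and the subgroup is all of $\Gamma_1$. It follows that $\dim H^1(\Gal(L/K),W)\le d$.

Suppose that $0\ne\xi\in\Sel_Q^*$. By \eqref{eq:wiles} there is $x\in\Sel_Q$ with non-zero restriction to $L$. Choose a good $q$ with $f_q(x)\ne0$ and $f_q^*(\xi)\ne0$. Any $\xi'\in\Sel^*_{Q\cup\{q\}}$ is orthogonal at $q$ to $\NN_q$, and also to $x$ by global reciprocity. So $\xi'|_q=0$. Hence $\Sel^*_{Q\cup\{q\}}$ is a subspace of $\Sel^*_Q$ not containing $\xi$, and we conclude by induction.
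\end{proof}

\subsection{Prescribing the weight map}

For a nearly ordinary lift and $v|p$, let $u_v$ be the value at $1+p\in\Q_p^\times$ of the character on the special line.

\begin{proposition}\label{prop:jets}
Let $\Phi_v\in1+\mm$ be given for $v|p$, and let $j\ge2$. There are a set $Q$ and an isomorphism $R_Q\simeq\Z_p[[T_1,\dots,T_d]]$ such that, for each $v|p$, the universal $u_v$ and $\Phi_v$ have the same image in $A_j$.
\end{proposition}

\begin{proof}
By induction on $j$, we construct $Q$ and a lift of type $Q$ to $A_j$ such that $u_v=\Phi_v$, the map $R_Q\to A_j$ is surjective, and $\Sel_Q^*=0$. Lifting the $T_i$ to $R_Q$ then gives the result.

For $j=2$, start with $Q=\emptyset$ and the constant lift $\varrho$ to $A_2$. For $j>2$, start with any $\varrho$ of type $Q$ over $A_j$ that reduces to the lift already built over $A_{j-1}$; one exists because $R_Q$ is smooth. In both cases $\Phi_v/u_v\in1+\mm^{j-1}$.

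Let $T^\alpha$ be a monomial of degree $j-1$. For $v|p$, choose $z_v\in\NN_v$ such that $\omega_v(z_v)$ is the coefficient of $T^\alpha$ in $\Phi_v/u_v$. Put $z_v=0$ at the other places of $S\cup Q$. Lemma~\ref{lem:double}, applied to $\varrho$, gives a class $x$. Then $(1+T^\alpha x)\varrho$ is of type $Q\cup\{q,q'\}$, and $u_v$ has been multiplied by $1+\omega_v(z_v)T^\alpha$. Doing this for each monomial in turn, we achieve $u_v=\Phi_v$.

When $j=2$, each of the $d$ classes used is ramified at a prime where the earlier ones are not. So they are independent, and $R_Q\to A_2$ is surjective. Later steps do not change the lift modulo $\mm^2$, so surjectivity persists. Lemma~\ref{lem:kill} completes the inductive step.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Scale $\lambda$ to be a primitive vector of $\Z^n$. Extend its reduction $e_1$ to a basis $e_1,\dots,e_n$ of $k^n$. Note that $n=d+r_2$ and $1\le r_2\le d$. Put
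$$(P_v)_{v|p}=\sum_{i=1}^dT_ie_i+T_1\sum_{i=1}^{r_2}T_ie_{d+i},$$
and apply Proposition~\ref{prop:jets} with $j=3$ and $\Phi_v=1+P_v+P_v^2/2$. Writing $\partial_i=\partial/\partial T_i$, we then have $\partial_iu_v/u_v\equiv\partial_iP_v$ modulo $p$ and terms of degree at least two.

For $t,s\in(p\Z_p)^d$, specialize the universal lift to the dual numbers $\Z_p[\epsilon]$ by
$$T_1\mapsto t_1+(1+s_1)\epsilon,\qquad T_i\mapsto t_i+s_i\epsilon\quad(i>1).$$
This gives a representation $\rho_t:G_K\to\GL_2(\Z_p)$ and a deformation of it. Up to the factor $\log_p(1+p)$, the weight of this deformation is
$$\Psi(t,s)=\Big(\frac{\partial_1u_v}{u_v}(t)+\sum_{i=1}^ds_i\,\frac{\partial_iu_v}{u_v}(t)\Big)_{v|p}.$$
The entries of $\Psi$ are power series over $\Z_p$. Modulo $p$ and terms of degree at least two,
$$\Psi(t,s)\equiv e_1+\sum_{i=1}^ds_ie_i+2t_1e_{d+1}+\sum_{i=2}^{r_2}t_ie_{d+i}.$$
The constant term is $\lambda$ modulo $p$, and the linear part is surjective. By Hensel's lemma, $\Psi(t,s)=\lambda$ has a solution. Take $\rho=\rho_t$. It is distinguished because $\rhobar$ is, and it satisfies (1) and (3).

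Among the primes above $\ell$, the representation $\Proj(\rho)$ is ramified at $\mathfrak l$ and at no other. Suppose that it descends to $K_0$. As $\ell$ splits completely, $\Proj(\rho)$ is then ramified at all the $[K:K_0]$ primes of $K$ above $\mathfrak l\cap K_0$. So $K_0=K$, which is (2).

It remains to treat ramification away from $p$. At a finite place $v\in S\cup Q$ not above $p$, inertia acts in the universal lift through its tame pro-$p$ quotient, with a generator acting in a suitable basis by $\left(\begin{smallmatrix}1&b_v\\0&1\end{smallmatrix}\right)$. If $b_v=0$ in $R_Q$, our class is unramified at $v$. The same holds if $b_v(t)\ne0$, since conjugation by a diagonal matrix over $\Q_p[\epsilon]$ then makes the action of inertia constant. So it suffices that $t$ avoid the zeros of finitely many non-zero power series. This holds on a dense open set of pairs $(t,s)$. The map $\Psi$ is a submersion, hence open. The image of that set therefore contains rational vectors arbitrarily close to $\lambda$.

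The resulting $\rho$ is not dihedral. Its only descent is to $K$ itself, which is not totally real and has no even place. So none of the alternatives of \cite[Conjecture 1.3]{CM} holds.\qed

\section{Complements}\label{sec:comp}

\subsection{The inequality \eqref{eq:ineq} is sharp}

Let $\rho$ be as in Theorem~\ref{thm:exc}, with $p$ completely split in $K$, and suppose that \eqref{eq:ineq} holds. Let $\ell\neq p$ split completely in $M$. Choose $a\in K^+$ which is negative exactly at the even places, is a square at the places above $p$, and has odd valuation at exactly one prime above $\ell$. Let $K'$ be the Galois closure of $K(\sqrt a)$. Then $p$ splits completely in $K'$. Every non-trivial subextension of $K'/K$ ramifies above $\ell$, so $K'\cap M=K$. Thus restriction to $K'$ changes neither the projective image of $\rho$ nor the field $K^+$. For the character $\delta$ of $K^+(\sqrt a)/K^+$, the number $\mu(\delta)$ is the difference of the two sides of \eqref{eq:ineq}. So $\rho|_{G_{K'}}$ has an infinitesimally classical deformation for suitable special lines. This extends the example over a cubic field in \cite[\S8.2]{CM}.

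\subsection{Fields that are not Galois}

The assumption that $K/\Q$ is Galois cannot be removed from the main theorem of \cite{CM} without changing its conclusion. Let $K$ be a cubic field with one real place, in which $p$ splits as $v_1v_2v_3$. Let $\rho$ be an Artin representation with projective image $S_3\times\Z/2\Z$. By weak approximation we can arrange that complex conjugation and the decomposition groups at $v_1$ and $v_2$ map onto the centre, and that the decomposition group at $v_3$ maps onto the group generated by a transposition. Write $W=\eps\oplus X$.

The six-dimensional module $\Ind\,X$ meets $Y^0$ in dimension three. By \eqref{eq:lower} it meets $\HH$ in dimension at least four. So there is a non-zero deformation in $H^1(K,X)$. Its weight vanishes at $v_1$ and $v_2$, so it is infinitesimally classical. Yet $\rho$ is odd at the real place, and $\eps$ is even there, so $\eps$ is not of CM type. Nor does $\rho$ descend to $\Q$. The image of a descent would be a dihedral group with the same centre, in which the decomposition groups at $v_1$ and $v_3$ could not be conjugate.

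\end{document}
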